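\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Ball}{\mathsf{B}}

\title{Sharp Information-Theoretic Thresholds for\\ Shuffled Regression in General Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
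In shuffled regression, $n$ responses are observed in an unknown order and must be linked to their covariates while the model is also unknown. Sharp thresholds have so far been found for particular models, mostly Gaussian ones. We determine which records can be linked for an arbitrary covariate law, response channel and prior, in any dimension. We assume only that the signal-to-noise ratio ($\SNR$) is at most polynomial and that the responses alone carry $o(n\log n)$ nats about the parameter. The answer is the set $S$ that maximizes $\imath(S)-|S|\log n$, where $\imath(S)$ is the information density between the covariates and the responses in $S$. Up to an arbitrarily small relative change of the penalty and an arbitrarily small fraction of exceptions, records in this set can be narrowed down to a bounded list of candidates, and the others cannot be narrowed down even to $n^c$ candidates, for some $c>0$. This also characterizes almost exact recovery. As consequences, we obtain an all-or-nothing threshold for every prior when the design is regular, and a determinant formula for Gaussian priors with general designs. We also show that at $\SNR=n^{2b}$, $b>1$, an unknown regression function from a class of pseudo-dimension $d$ costs at most about $bd/(b-1)$ records, and that this constant is optimal.
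\end{abstract}

\section{Introduction}

Suppose that a parameter $\theta$ is drawn from a prior $\Lambda$, and that $n$ \emph{records} $(X_i,Y_i)$ are then generated independently according to
\begin{equation}\label{eq:model}
X_i\sim\mu,\qquad Y_i\mid X_i\sim w_\theta(\cdot\mid X_i).
\end{equation}
All variables take values in standard Borel spaces, $w_\theta(y|x)$ is a jointly measurable density with respect to a $\sigma$-finite measure, and everything may depend on $n$. We see $X_1,\dots,X_n$ and $Y_{\pi_*(1)},\dots,Y_{\pi_*(n)}$, where $\pi_*$ is an independent uniform permutation. Neither $\theta$ nor $\pi_*$ is observed. The \emph{overlap} of an estimator $\hat\pi$ is the fraction of indices on which it agrees with $\pi_*$. Recovery is \emph{almost exact} if the overlap tends to one in probability, and \emph{exact} if $\Prob[\hat\pi=\pi_*]\to1$.

The best-known instance is shuffled linear regression, or unlabeled sensing \cite{PWC18,UHV18,HSS17}. There $Y_i=\langle X_i,\beta\rangle+\sigma W_i$ with $X_i\sim\calN(0,I_d)$ and $W_i\sim\calN(0,1)$. Lufkin, Wu and Xu \cite{LWX24} proved that for $d=o(n)$ the thresholds for almost exact and exact recovery are $\SNR=n^2$ and $\SNR=n^4$, where $\SNR=|\beta|^2/\sigma^2$. These are also the thresholds when $\beta$ is known. They asked what happens when $d$ is proportional to $n$, where they expected ignorance of $\beta$ to be costly, and what happens with several responses.

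Behind both questions lies a general one: \emph{which records can be linked when the model has to be learned from the shuffled data?} When the model is known, the answer comes from comparing the information in a single record with $\log n$ \cite{SGE19,DCK19}. When it is unknown, each linked record improves the model and so helps to link others. No single-record criterion can then be right, and the existing analyses rest on computations that are specific to the model at hand.

This paper answers the question for the general model \eqref{eq:model}, under two assumptions stated in Section~\ref{sec:results}. Charge each record $\log n$ nats, and choose the set of records whose joint information most exceeds its total charge. We call this set the \emph{information core}. We prove that the records in the core can be linked, up to a bounded ambiguity, and that the others cannot. In the linear model with $d=\rho n$ the core jumps from nothing to everything at $\SNR=n^{2/(1-\rho)}$. In other models it is a proper fraction of the sample, and its size can jump infinitely many times as the $\SNR$ exponent varies.

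\section{Penalized evidence and the information core}\label{sec:core}

Write $N=n\log n$, and say ``whp'' for ``with probability tending to one.'' Let $\nu_\theta(y)=\int w_\theta(y|x)\mu(dx)$ be the density of one response. For $B\subset[n]$ put
\[
\nu_\theta(Y_B)=\prod_{j\in B}\nu_\theta(Y_j),\qquad p(Y_B)=\int\nu_{\theta'}(Y_B)\,\Lambda(d\theta').
\]
A \emph{matching} $M\subset[n]\times[n]$ pairs a set $A(M)$ of covariates bijectively with a set $B(M)$ of responses. Its evidence, information density and penalized score are
\begin{equation}\label{eq:score}
p(M)=\int\prod_{(i,j)\in M}w_{\theta'}(Y_j|X_i)\,\Lambda(d\theta'),\quad
\imath(M)=\log\frac{p(M)}{p(Y_{B(M)})},\quad
F_a(M)=\imath(M)-a|M|\log n .
\end{equation}
We index the responses by their true labels throughout. The score depends only on which values are paired, so it can be computed from the shuffled data.

We identify a set $S\subset[n]$ with the true matching $\{(i,i):i\in S\}$. Thus $\imath(S)$ is the information density between $X_S$ and $Y_S$, with $\theta$ integrated out. For $T\subset[n]$, the \emph{core of $T$ at level $a$} is any
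\begin{equation}\label{eq:core}
\calC_a(T)\in\mathop{\rm argmax}_{S\subset T}\ \{\imath(S)-a|S|\log n\}.
\end{equation}
We abbreviate $\calC_a=\calC_a([n])$. The maximum in \eqref{eq:core} is convex in $a$ with slope $-|\calC_a(T)|\log n$, so the size of the core is nonincreasing in $a$.

A \emph{$K$-list decoder} assigns to each observed response at most $K$ covariate indices. It \emph{links} record $j$ if $j$ is on the list of $Y_j$. An estimator of $\pi_*$ is a $1$-list decoder.

Our decoder has parameters $\epsilon,\eta\in(0,1)$. For $T\subset[n]$, let
\begin{equation}\label{eq:Mhat}
\widehat M_T\in\mathop{\rm argmax}_{M:\,A(M)\subset T}F_{1+\epsilon/2}(M),\qquad B_T=B(\widehat M_T).
\end{equation}
Now form $T$ by deleting each covariate independently with probability $\eta$. With the data held fixed, set
\[
h_j=\Prob_T[j\in B_T],\qquad h_{ij}=\Prob_T[j\in B_T,\ i\notin T].
\]
The list of response $j$ is empty if $h_j<1/2$, and otherwise it is
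\begin{equation}\label{eq:list}
\calL_j=\{i:\ h_{ij}\le\eta h_j/4\}.
\end{equation}
In words, $X_i$ is a candidate for $Y_j$ if deleting $X_i$ usually leaves $Y_j$ unmatched.

\section{Main results}\label{sec:results}

We make two assumptions.
\begin{enumerate}
\item[(A1)] For some constant $C\ge1$, $\ \Prob[w_\theta(Y_1|X_1)>n^C\nu_\theta(Y_1)]=o(1/n)$.
\item[(A2)] $I(\theta;Y_1,\dots,Y_n)=o(n\log n)$.
\end{enumerate}
The first says that the $\SNR$ is at most polynomial. The second concerns the responses \emph{without} their covariates. It holds trivially when $\nu_\theta$ does not depend on $\theta$, and it puts no bound on the dimension or the entropy of $\theta$.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2), and fix $\epsilon,\delta\in(0,1/2)$.
\begin{enumerate}
\item[(a)] Inside the core: For $\eta=\epsilon\delta/(8C)$, the decoder \eqref{eq:list} has lists of size at most $16C/(\epsilon\delta)$, and whp it links all but at most $\delta n$ records of $\calC_{1+\epsilon}$.
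\item[(b)] Outside the core: Any decoder with lists of size at most $n^{\epsilon\delta/2}$ whp links at most $\delta n$ records outside $\calC_{1-\epsilon}$.
\item[(c)] Almost exact recovery: It is necessary that $|\calC_{1-\epsilon}|=n-o_P(n)$. It is sufficient that $|\calC_{1+\epsilon}([k])|=k-o_P(n)$ for $k=\lfloor(1-\epsilon)n\rfloor$.
\item[(d)] Information in the shuffled data: The information density between the covariates and the shuffled responses equals $\max_{S\subset[n]}F_1(S)+o_P(N)$.
\end{enumerate}
The same holds if the cores maximize \eqref{eq:core} only up to an additive $o_P(N)$.
\end{theorem}

Suppose that $\E|\calC_a|/n$ converges to a limit $c(a)$. Then the largest fraction of records that can be linked with lists of size $n^{o(1)}$ lies between $c(1+)$ and $c(1-)$. The two bounds agree unless the model sits exactly at a jump of the monotone function $c$.

We next compute the core in regression with Gaussian noise,
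\begin{equation}\label{eq:reg}
Y_i=f_*(X_i)+\sigma W_i,\qquad W_i\sim\calN(0,I_m),\qquad \sigma=n^{-b}.
\end{equation}
Here $\theta=f_*$, the numbers $m$ and $b>0$ are fixed, and we write $\SNR=\sigma^{-2}=n^{2b}$. Below, $\|\cdot\|$ is the $L^2(\mu)$ norm, $|\cdot|$ is the Euclidean norm, $X,X'$ are independent draws from $\mu$, and $1\le\kappa=n^{o(1)}$.

\begin{theorem}[Arbitrary priors]\label{thm:prior}
Let $m=1$. Let $\Lambda$ be any prior on a class $\calF$ such that, for all distinct $f,f'\in\calF$, we have $\|f\|\le\kappa$, and both $f(X)$ and $(f-f')(X)/\|f-f'\|$ have densities bounded by $\kappa$. Fix $\epsilon\in(0,1)$ and define
\begin{equation}\label{eq:riesz}
\Psi=\log\int(\sigma+\|f-f_*\|)^{-n}\,\Lambda(df).
\end{equation}
\begin{enumerate}
\item[(a)] If $\Psi\le(1-\epsilon)N$ whp, every estimator has overlap $o_P(1)$. If $\Psi\ge(1+\epsilon)N$ whp, almost exact recovery is possible.
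\item[(b)] Exact recovery is impossible if $b<2$. It is possible if all of the following hold: $b\ge2+\epsilon$; whp $\Psi\ge(1+\epsilon)N$; whp the set $\{\|f-f_*\|>n^{-2-\epsilon}\}$ contributes at most a fraction $n^{-\epsilon n}$ of the integral in \eqref{eq:riesz}; and $\E\exp\big(\frac{|f-f'|(X)}{\kappa\|f-f'\|}\big)\le2$ for all distinct $f,f'\in\calF$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sparse}
Let $X$ be isotropic and log-concave in $\R^d$. Let $f_*(x)=\langle x,\beta\rangle$, where $\beta$ is a uniformly random $s$-sparse unit vector. Suppose that $s/n\to\rho\in[0,1)$ and $\log\binom ds/N\to\gamma<\infty$. Then the optimal overlap jumps from $0$ to $1$ at
\[
\SNR=n^{2(1+\gamma)/(1-\rho)},
\]
and the threshold for exact recovery is $\SNR=n^{\max\{4,\,2(1+\gamma)/(1-\rho)\}}$.
\end{corollary}

The case $s=d$, $\gamma=0$ is the linear regime asked about in \cite{LWX24}. The next result allows designs that are sparse, discrete, heavy-tailed or badly conditioned.

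\begin{theorem}[General designs]\label{thm:design}
Let $f_*(x)=\beta^\top x$, where $\beta\in\R^{d\times m}$ has independent $\calN(0,1)$ entries and $d$ is arbitrary. Suppose that $\E|X|^2\le\kappa$ and $\E(\sigma+|X-X'|)^{-m}\le\kappa$. Then Theorem~\ref{thm:main} holds with
\[
\calC_a(T)\in\mathop{\rm argmin}_{S\subset T}\ \det\Big(n^{2a/m}\big(\sigma^2I+G_S\big)\Big),\qquad G_S=\big(\langle X_i,X_j\rangle\big)_{i,j\in S}.
\]
\end{theorem}

So the linkable records can be read off from the design alone, by minimizing a submodular function (the log-determinant). If $d=o(n)$, then $\det(\sigma^2I+G_S)=\sigma^{2|S|}e^{o_P(N)}$. The almost exact threshold is then $\SNR=n^{2/m}$, the value conjectured in \cite{LWX24}.

For a different behavior, take the fixed-effects model
\begin{equation}\label{eq:fixed}
Y=\beta_0u+\zeta\beta_g+\sigma W.
\end{equation}
Its covariates are independent: $u\sim\calN(0,1)$, a uniform sign $\zeta$, and a group $g$ that is uniform among $\lceil n/\lambda\rceil$ groups. Let $r(S)$ be the number of groups that meet $S$. Up to a rank-one term, $G_S$ consists of $r(S)$ rank-one blocks, so
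\[
F_a(S)=\big((b-a)|S|-b\,r(S)\big)\log n+o_P(N).
\]
For $a<b$ the core is therefore the union of the groups with more than $b/(b-a)$ records. If $b>1$ and $1/(b-1)$ is not an integer, the linkable fraction is $\Prob[\mathrm{Poisson}(\lambda)>1/(b-1)]$. As a function of $b$, this is a staircase with infinitely many steps.

Our last result needs no prior and no linear structure.

\begin{theorem}[Arbitrary function classes]\label{thm:class}
Let $m=1$. Let $\calF$ have pseudo-dimension at most $d$. Suppose that for every $f\in\calF$, $\|f\|\le\kappa$ and $f(X)$ has a density bounded by $\kappa$. If $b>1$, then for each $\delta>0$ some decoder with lists of bounded size whp links all but at most
\[
\frac{b}{b-1}\,d+\delta n
\]
records. If also $d=o(n)$, almost exact recovery is possible. Both guarantees are uniform over $f_*\in\calF$. If $b<1$, every estimator has overlap $o_P(1)$, even when $f_*$ is known.
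\end{theorem}

Thus the threshold $n^2$ of \cite{LWX24} is universal. The constant $b/(b-1)$ cannot be lowered: by Corollary~\ref{cor:sparse} and its proof, essentially all $n$ records are lost in the dense linear model as soon as $\rho>(b-1)/b$.

Finally, we show that two features of Theorem~\ref{thm:main} cannot be removed.

\emph{Lists are needed in part (a).} In \eqref{eq:fixed} with $b>2$, groups of two records belong to the core. If the two signs are opposite, the sum $Y_1+Y_2$ identifies the pair but says nothing about its order. The difference has law $\calN(\beta_0(u_1-u_2),4+2\sigma^2)$. Hence a positive fraction of these pairs is ordered wrongly, even if $\beta_0$ and all other links are revealed.

\emph{Part (a) is false without (A2).} Let $X_i$ be uniform on $[n^4]$, and let $e_x$ denote the unit vectors of $\mathbb Z_{n+1}^{n^4}$. For every $n$-subset $J$ of $[n^3]$, let $\theta$ contain an independent, uniformly random family $(\theta_{J,t})_{t\in J}$ in this group with sum zero. The response $Y_i$ consists of a uniform tag $t_i\in[n^3]$ and the elements $e_{X_i}+\theta_{J,t_i}$ for all $J\ni t_i$. This is additive secret sharing, and (A1) holds with $C=4$. Whp the tags are distinct, and then the responses reveal the multiset of covariates and nothing more. So $\imath([n])\ge3N$, while $\imath(S)=0$ for every $S\neq[n]$. The core is the whole sample, yet the posterior of $\pi_*$ is uniform.

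\section{Further related work}

Matching a broken sample with a known joint law goes back to \cite{DFG71}. Thresholds are known for finite alphabets \cite{CMK18}, for Gaussian and geometric models \cite{DCK19,KNW22,WWXY22}, and for laws whose information density concentrates \cite{SGE19}. When $\Lambda$ is a point mass, $\imath$ is additive and the core consists of the records whose own information density exceeds $a\log n$. Detecting dependence under a known law is studied in \cite{BH05,JWX25}.

For unknown laws, the closest work besides \cite{LWX24} is that of Wang and Hu \cite{WH26}. They show that an unknown Gaussian law is harmless in dimension $o(\sqrt{n\log n})$. For two Gaussian databases related by an unknown rotation in dimension of order $\sqrt{n\log n}$, they locate the almost exact threshold at the point where the information between the aligned databases equals $n\log n$. This is the comparison between $S=[n]$ and $S=\emptyset$ in \eqref{eq:core}. Their proof also uses likelihood ratios of mean one, after a coupling with a Gaussian matrix experiment. Bakirtas and Erkip \cite{BE24} treat unknown product laws on finite alphabets with the help of seeds, and Zhang and Li \cite{ZL23} give bounds for sparse shuffled regression. The papers \cite{GWX26,CGKK26} study detection and learning without recovering the links.

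Optimization over subsets also governs the matching of sparse random graphs, through densest subgraphs \cite{DD23} and balanced loads \cite{Du25}. There the interaction between records comes from observed edges. Here it comes from the unknown parameter.

Lemma~\ref{lem:cycles} below rests on a bound for families of permutations whose quotients all have a short cycle. A closely related bound is due to Lindzey \cite{Lin26}. He proved that a family whose quotients all have an even cycle has at most $2^n$ members, which settled a conjecture of K\"orner. We include a short proof of the variant that we need.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Section~\ref{sec:Z} computes the normalizing constant of the posterior and proves part (d). Section~\ref{sec:out} treats the records outside the core, and Section~\ref{sec:in} those inside it. The argument differs from the analysis in \cite{LWX24} in two ways.

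First, that analysis evaluates the contribution of each cycle of a wrong permutation by a Gaussian integral. In a general model we can only control \emph{paths}, whose likelihood ratios have mean at most one. Cutting a cycle into a path costs a factor $n^C$, which is too much when there are many short cycles. The example \eqref{eq:fixed} shows that a posterior sample can really have linearly many. We avoid estimating them. Under any measure on permutations, two independent samples differ by no short cycle with probability $e^{-o(N)}$, and this loss is affordable.

Second, we never show that the optimal matching \eqref{eq:Mhat} has the right pairs. We show only that it uses the right \emph{set} of responses, for all $T$ simultaneously. The pairs are then found from the way this set reacts to deletions.

We will often use the following consequence of Markov's inequality and the union bound:
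\begin{equation}\label{eq:markov}
\text{if $O(4^n)$ nonnegative variables have mean at most $1$, then whp all are at most $e^{2n}$.}
\end{equation}
The variables will usually be ratios of a density to the true conditional density, as in Barron's no-hypercompression inequality \cite{Bar85}. By (A2) we can fix a deterministic $\xi=o(N)$ with
\[
\xi\gg n\log\log n+I(\theta;Y_1,\dots,Y_n).
\]
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:typical}
For $T\subset[n]$, let $\calE_T$ be the event that for all $S,S'\subset T$,
\begin{align}
|\log p(Y_S)-\log\nu_\theta(Y_S)|&\le\xi,\label{eq:marg}\\
\imath(S')-\imath(S)&\le C|S'\setminus S|\log n+3\xi\qquad\text{if }S\subset S',\label{eq:lip}\\
\imath(S\cup S')+\imath(S\cap S')&\ge\imath(S)+\imath(S')-5\xi.\label{eq:super}
\end{align}
Then $\calE_{[n]}$ holds whp.
\end{lemma}

Note that $\calE_{[n]}\subset\calE_T$, and that $\calE_T$ depends only on $\theta$ and the records in $T$.

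\begin{lemma}\label{lem:cycles}
Let $L\ge2$ be an integer, and let $\pi,\pi'$ be independent samples from any distribution on the permutations of $k$ points. With probability at least $L^{-2k}$, the permutation $\pi^{-1}\pi'$ has no cycle of length in $\{2,\dots,L\}$.
\end{lemma}

\subsection{The partition function}\label{sec:Z}

Let $V\subset T\subset[n]$ and $U=T\setminus V$. For $\omega\in\Sym(U)$, let $M_\omega$ consist of the true pairs on $V$ and the pairs $(i,\omega(i))$ for $i\in U$. Define
\[
Z(V,T)=\frac1{|U|!}\sum_{\omega\in\Sym(U)}e^{\imath(M_\omega)}.
\]
The information density in part (d) is $\log Z(\emptyset,[n])$.

\begin{proposition}\label{prop:Z}
Whp, for all $V\subset T\subset[n]$,
\begin{equation}\label{eq:Zupper}
\log Z(V,T)\le\max_{V\subset S\subset T}\{\imath(S)-|S\setminus V|\log n\}+7\xi.
\end{equation}
\end{proposition}

\begin{proof}
Fix $V\subset T$. Put $k=|U|$, $Z=Z(V,T)$ and $L=\lceil\log n\rceil$. Let $\calD$ be the event that $\calE_T$ holds and \eqref{eq:Zupper} fails. There are $3^n$ pairs $(V,T)$, so it suffices to prove $\Prob[\calD]\le e^{-\xi/2}$.

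\emph{Step 1: a second sample without short cycles.} Let $O$ consist of $X_T$, $Y_V$, and the responses of $U$ in uniformly random order. Given $O$, draw a fresh parameter and a fresh pairing from their joint posterior. In the true labels, this pairing is $M_\tau$ for some $\tau\in\Sym(U)$, and
\[
\Prob[\tau=\omega\mid\theta,X_T,Y_T]=\frac{e^{\imath(M_\omega)}}{k!\,Z}.
\]
Let $\calD'$ be the event $\calD$ for the fresh parameter and the records paired by $M_\tau$. Let $\Omega$ be the set of $\omega\in\Sym(U)$ with no cycle of length in $\{2,\dots,L\}$. Given $O$, the truth and the fresh sample are independent and identically distributed, and they remain so after conditioning on $\calD\cap\calD'$. Lemma~\ref{lem:cycles} and Jensen's inequality give
\begin{equation}\label{eq:replica}
\Prob[\calD\cap\calD'\cap\{\tau\in\Omega\}]\ge L^{-2n}\,\E\big[\Prob[\calD\mid O]^2\big]\ge L^{-2n}\,\Prob[\calD]^2.
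\end{equation}

\emph{Step 2: cutting cycles into paths.} For each $\omega\in\Omega$, form $M_\omega^\circ$ from $M_\omega$ by deleting one pair from every nontrivial cycle, according to a fixed rule. At most $n/\log n$ pairs are deleted. On $\calD'\cap\{\tau\in\Omega\}$, inequality \eqref{eq:lip} holds for the re-paired records, so
\begin{equation}\label{eq:cut}
\imath(M_\tau)\le\imath(M_\tau^\circ)+Cn+3\xi.
\end{equation}
Let $S_\omega=V\cup\Fix(\omega)$, where $\Fix(\omega)\subset U$ is the set of fixed points, and let $J_\omega=B(M_\omega^\circ)\setminus S_\omega$. Write $\Lambda_S$ for the posterior of the parameter given the paired records in $S$. Define
\[
R_\omega=\frac{p(M^\circ_\omega)}{p(S_\omega)\,\nu_\theta(Y_{J_\omega})}
=\int\prod_{(i,j)\in M_\omega^\circ,\ i\ne j}\frac{w_{\theta'}(Y_j|X_i)}{\nu_\theta(Y_j)}\ \Lambda_{S_\omega}(d\theta').
\]
On $\calD$, two applications of \eqref{eq:marg} give
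\begin{equation}\label{eq:R}
e^{\imath(M_\omega^\circ)}\le e^{\imath(S_\omega)+2\xi}R_\omega .
\end{equation}
We claim that $\E R_\omega\le1$. Condition on $\theta$ and on the records in $S_\omega$, and fix $\theta'$. The pairs in the product form disjoint paths $i_1\to\dots\to i_r$ on records outside $S_\omega$. The last record of a path enters only one factor, and only through $Y_{i_r}$. This response has density $\nu_\theta$ and is independent of the other records, so the factor integrates to at most one. Removing the factors in this way, one at a time, proves the claim.

\emph{Step 3: summation.} On $\calD$ the bound \eqref{eq:Zupper} fails, so $e^{\imath(S_\omega)}/Z\le e^{-7\xi}n^{|\Fix(\omega)|}$ for every $\omega$. Combining this with \eqref{eq:cut} and \eqref{eq:R}, we get
\begin{align*}
\Prob[\calD\cap\calD'\cap\{\tau\in\Omega\}]
&\le\E\Big[\mathbf 1_{\calD}\sum_{\omega\in\Omega}\frac{e^{\imath(M_\omega^\circ)+Cn+3\xi}}{k!\,Z}\Big]\\
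&\le e^{Cn-2\xi}\,\frac1{k!}\sum_{\omega\in\Omega}n^{|\Fix(\omega)|}\,\E R_\omega
\ \le\ e^{(C+1)n-2\xi}.
\end{align*}
The last step holds because at most $k!/\ell!$ permutations have exactly $\ell$ fixed points. Since $n\log L=o(\xi)$, inequality \eqref{eq:replica} now gives $\Prob[\calD]^2\le e^{-\xi}$ for large $n$.
\end{proof}

The next proposition transfers this bound to all matchings, true or false.

\begin{proposition}\label{prop:false}
Whp, for all $A,B\subset[n]$,
\[
\Gamma(A,B):=\sum_{M\subset A\times B}e^{F_1(M)}\le e^{3\xi}\,Z(\emptyset,A\cap B).
\]
\end{proposition}

\begin{proof}
Put $T=A\cap B$ and $\Gamma=\Gamma(A,B)$. Let $Q$ be the product of the laws of $X_A$ and $Y_B$. Each matching in the sum satisfies $\E_Qe^{\imath(M)}\le1$, and at most $\binom n\ell n^\ell$ matchings have size $\ell$. Hence $\E_Q\Gamma\le2^n$.

Let $\bar P$ be the true law of $(X_A,Y_B)$ after the responses in $T$ are uniformly shuffled. The covariates of the records in $B\setminus T$ do not appear in $X_A$. The density of $\bar P$ with respect to $Q$ is therefore
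\[
H=\frac1{p(Y_B)}\cdot\frac1{|T|!}\sum_{\omega\in\Sym(T)}\int\nu_{\theta'}(Y_{B\setminus T})\prod_{i\in T}w_{\theta'}(Y_{\omega(i)}|X_i)\,\Lambda(d\theta')
=Z(\emptyset,T)\,\frac{p(Y_T)\,q(Y_{B\setminus T})}{p(Y_B)},
\]
where $q$ is a probability density determined by $(X_T,Y_T)$. Both $\Gamma$ and $H$ are symmetric in the responses of $T$, so
\[
\E[\Gamma/H]=\E_{\bar P}[\Gamma/H]\le\E_Q\Gamma\le2^n.
\]
Also $\E[q(Y_{B\setminus T})/\nu_\theta(Y_{B\setminus T})]\le1$. Apply \eqref{eq:markov} to these two families of variables, and use \eqref{eq:marg} for $T$ and $B$. Whp, for all $A,B$,
\[
\Gamma\le2^ne^{2n}H\le2^ne^{4n+2\xi}Z(\emptyset,T)\le e^{3\xi}Z(\emptyset,T).\qedhere
\]
\end{proof}

Let $\calE$ be the event on which $\calE_{[n]}$ and the conclusions of both propositions hold. On $\calE$,
\begin{equation}\label{eq:free}
\max_SF_1(S)-3\xi\le\log Z(\emptyset,[n])\le\max_SF_1(S)+7\xi,
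\end{equation}
which proves part (d). Moreover, every matching $M$ satisfies
\begin{equation}\label{eq:key}
F_1(M)\le\max_{S\subset A(M)\cap B(M)}F_1(S)+10\xi.
\end{equation}

Below we use the optimality of a core only in \eqref{eq:out} and \eqref{eq:gain}, where an additive error $o(N)$ is harmless. This accounts for the last sentence of Theorem~\ref{thm:main}.

\subsection{Proof for records outside the core}\label{sec:out}

Work on $\calE$ and write $\calC=\calC_{1-\epsilon}$. Let $V$ satisfy $|V\setminus\calC|\ge\delta n$, and let $S\supset V$. By \eqref{eq:super} and the optimality of $\calC$,
\begin{equation}\label{eq:out}
F_{1-\epsilon}(S)-F_{1-\epsilon}(S\cap\calC)\le F_{1-\epsilon}(S\cup\calC)-F_{1-\epsilon}(\calC)+5\xi\le5\xi.
\end{equation}
Since $|S\setminus\calC|\ge\delta n$, it follows that $F_1(S)\le F_1(S\cap\calC)-\epsilon\delta N+5\xi$. Now use \eqref{eq:Zupper}, \eqref{eq:free} and $n!/(n-v)!\ge(n/e)^v$. The posterior probability of the true pairs on $V$ is
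\[
\frac{(n-|V|)!\,Z(V,[n])}{n!\,Z(\emptyset,[n])}
\le\exp\Big(\max_{S\supset V}F_1(S)-\max_SF_1(S)+n+10\xi\Big)\le n^{-2\epsilon\delta n/3}
\]
for large $n$.

Consider any $K$-list decoder, and condition on its randomness if it has any. Choosing at most one entry from each list gives at most $(K+1)^n$ candidate matchings, all determined by the observed data. Suppose that $\calE$ holds and that the decoder links at least $\delta n$ records outside $\calC$. Then some candidate is correct although its posterior probability is at most $n^{-2\epsilon\delta n/3}$. Given the observed data, the probability that such a candidate exists is at most $(K+1)^nn^{-2\epsilon\delta n/3}$. This tends to zero when $K\le n^{\epsilon\delta/2}$, which proves part (b). Taking $K=1$ and $\delta$ arbitrarily small gives the necessary condition in part (c).

\subsection{Proof for records inside the core}\label{sec:in}

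We first show that on $\calE$, uniformly over $T,T'\subset[n]$,
\begin{align}
|B_T\setminus T|&=o(n),\label{eq:sound}\\
|\calC_{1+\epsilon}(T')\setminus B_T|&\le\frac{2C}\epsilon\,|T'\setminus T|+o(n).\label{eq:complete}
\end{align}
Put $a=1+\epsilon/2$. By \eqref{eq:key}, there is a set $S\subset T\cap B_T$ with
\[
F_a(S)\ge F_a(\widehat M_T)+\frac\epsilon2\big(|B_T|-|S|\big)\log n-10\xi.
\]
Every subset of $T$ competes in \eqref{eq:Mhat}. Hence $|B_T|-|S|=o(n)$, which gives \eqref{eq:sound}. For the same reason,
\begin{equation}\label{eq:near}
F_a(S')\le F_a(S)+10\xi\qquad\text{for all }S'\subset T.
\end{equation}
Let $\calC=\calC_{1+\epsilon}(T')$. By \eqref{eq:super} and the optimality of $\calC$,
\begin{equation}\label{eq:gain}
F_a(S\cup\calC)-F_a(S)\ge F_a(\calC)-F_a(S\cap\calC)-5\xi\ge\frac\epsilon2|\calC\setminus S|\log n-5\xi.
\end{equation}
On the other hand, \eqref{eq:lip} and \eqref{eq:near}, applied to $(S\cup\calC)\cap T$, bound the left side by $C|T'\setminus T|\log n+13\xi$. As $S\subset B_T$, this proves \eqref{eq:complete}.

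\emph{The lists are short.} Under $\Prob_T$, the variables $(\mathbf 1\{i\notin T\}-\eta)/\sqrt{\eta(1-\eta)}$ are centered and orthonormal. Bessel's inequality for $\mathbf 1\{j\in B_T\}$ reads
\[
\sum_i(h_{ij}-\eta h_j)^2\le\eta(1-\eta)\,h_j(1-h_j).
\]
Each $i\in\calL_j$ contributes at least $(3\eta h_j/4)^2$ to the sum. So whenever $h_j\ge1/2$,
\begin{equation}\label{eq:size}
|\calL_j|\le\frac{16(1-\eta)(1-h_j)}{9\eta h_j}\le\frac2\eta.
\end{equation}

\emph{The lists contain the truth.} By \eqref{eq:sound}, $\sum_jh_{jj}=\E_T|B_T\setminus T|=o(n)$ on $\calE$. If $h_j\ge1/2$ and $j\notin\calL_j$, then $h_{jj}>\eta/8$. Hence only $o(n)$ records with $h_j\ge1/2$ fail to be linked.

\emph{Proof of part (a).} Average \eqref{eq:complete} over $T$, with $T'=[n]$:
\[
\sum_{j\in\calC_{1+\epsilon}}(1-h_j)\le\frac{2C}\epsilon\eta n+o(n)=\frac{\delta n}4+o(n).
\]
So at most $\delta n/2+o(n)$ records of the core have $h_j<1/2$, and all but $o(n)$ of the others are linked. The list size is bounded by \eqref{eq:size}.

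\emph{Proof of sufficiency in part (c).} Take $\eta=\epsilon/2$. Whp $k\le|T|\le2k$. Then $T=T_1\cup T_2$, where $T_1$ and $T_2$ consist of the first and the last $k$ elements of $T$. The records are exchangeable and independent of $T$, so the hypothesis gives $|T_\ell\setminus\calC_{1+\epsilon}(T_\ell)|=o_P(n)$ for $\ell=1,2$. By \eqref{eq:complete} with $T'=T_\ell$, we get $\E|T\setminus B_T|=o(n)$. Since $h_j\ge1-\eta-\Prob_T[j\in T\setminus B_T]$, all but $o_P(n)$ records satisfy
\[
h_j\ge(1-\eta)(1-\eta/20)\ge1/2.
\]
For these records, \eqref{eq:size} gives $|\calL_j|\le\frac{16\cdot1.05}{9\cdot0.95}<2$. Thus $\calL_j=\{j\}$ for all but $o_P(n)$ records. Any permutation that agrees with as many singleton lists as possible has overlap $1-o_P(1)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and open problems}

One optimization over sets of records describes what can be linked in shuffled regression, whatever the design, the channel and the prior. Three questions remain.

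First, our exact recovery results cover only the setting of Theorem~\ref{thm:prior}. Exact recovery can fail because of a single transposition, which the core does not see, so a general criterion needs a further local condition.

Second, Theorem~\ref{thm:main} determines when the optimal overlap tends to $0$ or to $1$. In between, it gives the fraction that is linkable with bounded lists, and the example \eqref{eq:fixed} shows that the optimal overlap can be smaller. We do not have a formula for it.

Third, the decoder searches over all matchings, and we make no claim about efficient computation. It would be interesting to identify the part of the core that can be reached in polynomial time.

\appendix
\section{Additional proofs}

\subsection{Proof of Lemma~\ref{lem:typical}}

The variable $\log(\nu_\theta(Y_{[n]})/p(Y_{[n]}))$ has mean $I(\theta;Y_1,\dots,Y_n)$, and its negative part has mean at most one. So whp it is at most $\xi/2$. The ratios
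\[
\frac{p(Y_S)}{\nu_\theta(Y_S)}\qquad\text{and}\qquad\frac{p(Y_{[n]})}{p(Y_S)\,\nu_\theta(Y_{[n]\setminus S})}
\]
have mean at most one. By \eqref{eq:markov}, whp $e^{-2n-\xi/2}\le p(Y_S)/\nu_\theta(Y_S)\le e^{2n}$ for all $S$. This gives \eqref{eq:marg}.

For $S\subset S'$, the ratio of $p(S')/p(S)$ to $\prod_{i\in S'\setminus S}w_\theta(Y_i|X_i)$ has mean at most one. By \eqref{eq:markov} and (A1), whp
\[
p(S')/p(S)\le e^{2n}\,n^{C|S'\setminus S|}\,\nu_\theta(Y_{S'\setminus S})\qquad\text{for all }S\subset S'.
\]
Together with \eqref{eq:marg}, this gives \eqref{eq:lip}.

Finally, condition on all covariates and on $Y_{S'}$. The true conditional density of $Y_{S\setminus S'}$ is $p(S\cup S')/p(S')$, and $p(S)/p(S\cap S')$ is another density in the same variables. By \eqref{eq:markov}, whp $p(S)p(S')\le e^{2n}p(S\cup S')p(S\cap S')$ for all $S,S'$. Four applications of \eqref{eq:marg} give \eqref{eq:super}.

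\subsection{Proof of Lemma~\ref{lem:cycles}}

By Newton's identities, there are complex numbers $\alpha_1,\dots,\alpha_L$ with $\sum_r\alpha_r=1$ and $\sum_r\alpha_r^\ell=0$ for $2\le\ell\le L$. For a permutation $\omega$ of $[k]$, consider the classical expansion of a product of power sums,
\[
\chi(\omega):=\prod_{\text{cycles $z$ of }\omega}\ \sum_{r=1}^L\alpha_r^{|z|}
=\sum_{c:[k]\to[L],\ c\circ\omega=c}\ \prod_{i=1}^k\alpha_{c(i)}.
\]
Then $\chi(\mathrm{id})=1$, and $\chi(\omega)=0$ if $\omega$ has a cycle of length in $\{2,\dots,L\}$. Moreover,
\[
\chi(\pi^{-1}\pi')=\sum_{c,c':[k]\to[L]}\Big(\prod_i\alpha_{c(i)}\Big)\,\mathbf 1\{c'\circ\pi=c\}\,\mathbf 1\{c'\circ\pi'=c\}.
\]
So the matrix $(\chi(\pi^{-1}\pi'))_{\pi,\pi'}$ has rank at most $L^{2k}$.

Join $\pi$ and $\pi'$ by an edge if $\pi^{-1}\pi'$ has a cycle of length in $\{2,\dots,L\}$. On a clique of this graph the matrix is the identity, so the clique number is at most $L^{2k}$. The Motzkin--Straus theorem \cite{MS65} states that in a graph with clique number $r$, two independent samples from any distribution on the vertices are adjacent with probability at most $1-1/r$. The lemma follows.

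\subsection{Verifying the assumptions for Gaussian noise}

\begin{lemma}\label{lem:gauss}
In the model \eqref{eq:reg}, suppose that $\E|Y_1|^2$ and $\E\int\nu_\theta^2$ are $O(\kappa)$. Then (A1) holds with $C=mb+m+2$, (A2) holds, and
\[
\max_S|\imath(S)-\log p(S)|=o_P(N).
\]
\end{lemma}

\begin{proof}
We have $w_\theta\le n^{mb}$ and
\[
\Prob[\nu_\theta(Y_1)\le n^{-m-2}]\le\Prob[|Y_1|>n]+2^mn^{-2}=o(1/n).
\]
This gives (A1). Let $\varphi\le1$ be the density of $\calN(0,\kappa I_m)$, so that $\E\log(1/\varphi(Y_1))=o(\log n)$. Pointwise,
\[
|\log\nu_\theta|\le\log(1+\nu_\theta)+\varphi/\nu_\theta+\log(1/\varphi).
\]
By Jensen's inequality, $\E|\log\nu_\theta(Y_1)|=o(\log n)$. Hence $I(\theta;Y_1,\dots,Y_n)\le n\,\E\log(\nu_\theta(Y_1)/\varphi(Y_1))=o(N)$. Finally, \eqref{eq:marg} shows that whp $\max_S|\log p(Y_S)|\le\xi+\sum_i|\log\nu_\theta(Y_i)|$, which is $o_P(N)$.
\end{proof}

The lemma applies in Theorems~\ref{thm:prior} and~\ref{thm:class}, where $\nu_\theta\le\kappa$.

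\subsection{Proof of Theorem~\ref{thm:prior}}

Let $\Psi_k$ be defined as in \eqref{eq:riesz} with exponent $-k$. We claim that
\begin{equation}\label{eq:homog}
\max_S|\imath(S)-\Psi_{|S|}|=o_P(N).
\end{equation}
Let $\phi_t$ be the density of $\calN(0,t^2)$. For fixed $f_*$ and $f$,
\[
\E\,\phi_\sigma(Y_1-f(X_1))=\E\,\phi_{\sqrt2\sigma}((f-f_*)(X))\le\min\Big\{\frac1\sigma,\frac\kappa{\|f-f_*\|}\Big\}\le\frac{2\kappa}{\sigma+\|f-f_*\|}.
\]
By \eqref{eq:markov}, whp
\begin{equation}\label{eq:pupper}
p(S)\le e^{2n}(2\kappa)^ne^{\Psi_{|S|}}\qquad\text{for all }S.
\end{equation}

For the lower bound, let $r$ range over the $O(\log n)$ values $2^j\sigma\le4\kappa$ with $j\ge0$, and let $\Ball_r$ be the closed ball of radius $r$ around $f_*$. The function
\[
q_r(S)=\int\prod_{i\in S}\frac1{2r}e^{-|Y_i-f(X_i)|/r}\,\Lambda(df)
\]
is a density for $Y_S$ given $X_S$. So whp $p(S)\ge e^{-2n}q_r(S)$ for all $S$ and $r$. Let $t_i$ be the $\Lambda$-average of $|Y_i-f(X_i)|/r$ over $f\in\Ball_r$. Given $f_*$, the $t_i$ are independent with $\E t_i^2\le2$, so $\sum_{i\le n}t_i\le3n$ except with probability $O(1/n)$. Restrict the integral to $\Ball_r$ and apply Jensen's inequality. Whp, for all $S$,
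\[
\log p(S)\ge\max_r\{\log\Lambda(\Ball_r)-|S|\log r\}-O(n)\ge\Psi_{|S|}-O(n).
\]
The second step follows by splitting the integral that defines $\Psi_{|S|}$ into dyadic shells. With Lemma~\ref{lem:gauss}, this proves \eqref{eq:homog}.

\emph{Part (a).} By Jensen's inequality, $\Psi_k/k$ is nondecreasing. If $\Psi\le(1-\epsilon)N$, then $F_{1-\epsilon/2}(S)\le-\frac\epsilon2|S|\log n+o_P(N)$ uniformly in $S$. The empty set has score zero, so $|\calC_{1-\epsilon/2}|=o_P(n)$. Theorem~\ref{thm:main}(b) gives the first claim.

Suppose that $\Psi\ge(1+\epsilon)N$. Put $\epsilon'=\epsilon/(b+2)$ and $k=\lfloor(1-\epsilon')n\rfloor$. Since $\Psi_k\ge\Psi-b(n-k)\log n$,
\[
\Delta:=\Psi_k-(1+\epsilon')k\log n\ge(\epsilon'-o(1))N.
\]
For $S\subset[k]$ we have $F_{1+\epsilon'}(S)\le\Delta|S|/k+o_P(N)$, while $F_{1+\epsilon'}([k])=\Delta+o_P(N)$. So $|\calC_{1+\epsilon'}([k])|=k-o_P(n)$, and Theorem~\ref{thm:main}(c) applies.

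\emph{Part (b), impossibility.} Let $b<2$ and reveal $f_*$. Three quarters of the law of $f_*(X)$ is covered by $O(\kappa n^b)$ intervals of length $\sigma$. Split the sample into groups of size $n^c$, where $b/2<c<1$. By the birthday bound, a given group whp contains two records whose means differ by at most $\sigma$. So the number of disjoint such pairs tends to infinity. Even if everything but the order within these pairs is revealed, the optimal rule orders them wrongly independently, each with probability at least $\Prob[W_1>1/\sqrt2]$.

\emph{Part (b), achievability.} Put $r=n^{-2-\epsilon}$ and $\delta=\epsilon/(2b)$. The proof of \eqref{eq:pupper} also applies when both integrals are restricted to the complement of $\Ball_r$. Let $k\ge(1-\delta)n$. Changing the exponent from $-n$ to $-k$ increases the restricted integral by a factor of at most $(1+2\kappa)^n$, and $\Psi_k\ge\Psi-\epsilon N/2$. So whp
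\[
\Lambda_S(\Ball_r^c)\le e^{-\epsilon N/2+o(N)}\qquad\text{for all }|S|\ge(1-\delta)n.
\]
Fix a dense sequence in $\calF$. Let $\hat f_S$ be its first element whose ball of radius $2r$ has $\Lambda_S$-mass above $1/2$, or its first element if there is none. This function depends only on the paired records in $S$. Whp $\|\hat f_S-f_*\|\le3r$ for all $|S|\ge(1-\delta)n$.

Condition on $f_*$ and the records in $S$, and suppose that $\|\hat f_S-f_*\|\le3r$. The residuals outside $S$ are independent and satisfy $\E\exp(|Y_i-\hat f_S(X_i)|/(3\kappa r))\le4$. Chernoff's inequality and a union bound show that whp
\begin{equation}\label{eq:resid}
\sum_{i\in U}|Y_i-\hat f_{[n]\setminus U}(X_i)|\le9\kappa r|U|\log n\qquad\text{for all }|U|\le\delta n,
\end{equation}
because $\sum_{u\ge1}n^u(4n^{-3})^u\to0$.

Draw a pairing $(X_i,Y_{\tau(i)})_{i\le n}$ from the posterior, and let $U=\{i:\tau(i)\ne i\}$. Jointly with the observed data, it has the same law as the true pairing. So whp it too satisfies \eqref{eq:resid}. Also $|U|=o_P(n)$, since both pairings nearly agree with the estimator of part (a). The two pairings share the function $\hat f_{[n]\setminus U}$. By the triangle inequality,
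\[
\sum_{i\in U}|Y_i-Y_{\tau(i)}|\le18\kappa r|U|\log n.
\]
If $U\neq\emptyset$, two responses are within $18\kappa r\log n$ of each other. This has probability $O(n^2\kappa^2r\log n)=o(1)$. Hence the posterior sample is exactly right whp.

\subsection{Proof of Corollary~\ref{cor:sparse}}

One-dimensional marginals of an isotropic log-concave law have bounded densities and subexponential tails, with universal constants. So Theorem~\ref{thm:prior} applies with constant $\kappa$. We claim that for each fixed $t>0$,
\begin{equation}\label{eq:ball}
\log\Lambda(\Ball_{n^{-t}})=-(\gamma+\rho t+o_P(1))N.
\end{equation}
A cap of radius $r\le1$ in the unit sphere of $\R^s$ has normalized measure $r^{s-1}e^{O(s)}$. Restricting to the true support gives the lower bound.

For the upper bound, Markov's inequality shows that whp all but $o(s)$ nonzero entries of $\beta$ exceed $n^{-t/2}/\sqrt s$ in magnitude. A vector within $n^{-t}$ of $\beta$ vanishes on at most $sn^{-t}$ of those entries. So its support misses at most $\ell=o(s)$ elements of the true one. There are at most $2^s(ed/\ell)^\ell=e^{o(N)}$ such supports, because $s\log(d/s)\le\log\binom ds=O(N)$. On each of them the ball lies in a cap of radius $2n^{-t}$. This proves \eqref{eq:ball}.

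Applying \eqref{eq:ball} on a fine grid of $t\in(0,b]$ gives $\Psi/N\to\max\{0,b(1-\rho)-\gamma\}$ in probability. This limit crosses $1$ at $b=(1+\gamma)/(1-\rho)$. For $b\ge2+\epsilon$, the same computation gives the exponent $\max\{0,(2+\epsilon)(1-\rho)-\gamma\}$ as an upper bound for the integral outside $\Ball_{n^{-2-\epsilon}}$. If $b>\max\{2,(1+\gamma)/(1-\rho)\}$, the conditions of Theorem~\ref{thm:prior}(b) therefore hold for small $\epsilon$.

\subsection{Proof of Theorem~\ref{thm:design}}

We have $\E|Y_1|^2\le m(\kappa+1)$ and
\[
\E\int\nu_\theta^2=\E\big(2\pi(2\sigma^2+|X-X'|^2)\big)^{-m/2}\le\kappa.
\]
So Lemma~\ref{lem:gauss} applies. Given the covariates, the $m$ columns of $Y_S$ are independent with law $\calN(0,\sigma^2I+G_S)$. Thus
\[
\log p(S)=-\frac m2\log\det\big(2\pi(\sigma^2I+G_S)\big)-\frac12Q_S,
\]
where $Q_S$ is chi-squared with $m|S|$ degrees of freedom. Since $\E e^{Q_S/4}\le2^{mn/2}$, \eqref{eq:markov} gives $\max_SQ_S=O(n)$ whp. Hence, uniformly in $S$,
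\[
F_a(S)=-\frac m2\log\det\big(n^{2a/m}(\sigma^2I+G_S)\big)+o_P(N).
\]
The last sentence of Theorem~\ref{thm:main} completes the proof.

\subsection{Proof of Theorem~\ref{thm:class}}

Take any sequence of finitely supported priors on $\calF$. Since $w_\theta\le n^b$, Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:trivial}
\imath(S)\le b|S|\log n+o_P(N)\qquad\text{uniformly in }S.
\end{equation}
If $b<1$, the core at any level $a\in(b,1)$ has size $o_P(n)$, and Theorem~\ref{thm:main}(b) gives the last claim.

Let $b>1$. We may assume that $d\le n$. Clip all functions at $\pm\kappa\log n$, which does not increase the pseudo-dimension. Haussler's theorem \cite{Hau95} states that a $[0,1]$-valued class of pseudo-dimension $d$ has an $L^1(\mu)$-cover of radius $r$ with at most $e(d+1)(2e/r)^d$ elements. So the clipped class has a cover of radius $\sigma$ and size at most $n^{bd}e^{o(N)}$.

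Fix $k\le n$. Let $q$ be the average, over the elements $g$ of this cover, of the densities
\[
\prod_{i\le k}\Big(\frac1{4\sigma}e^{-|Y_i-g(X_i)|/\sigma}+\frac12\varphi(Y_i)\Big),
\]
with $\varphi$ as in Lemma~\ref{lem:gauss}. To bound $q$ from below, keep only the element $g$ nearest to the clipped $f_*$. For the records with $|f_*(X_i)|\le\kappa\log n$, use the first summand; the sum of their values $|Y_i-g(X_i)|/\sigma$ has mean at most $2n$. There are only $o_P(n)$ other records, by Chebyshev's inequality. For them use the second summand, together with $\sum_{i\le n}\log(2/\varphi(Y_i))=o_P(N)$. This yields $\log q\ge b(k-d)\log n-o_P(N)$. As $q/p([k])$ has mean at most one, Lemma~\ref{lem:gauss} gives
\[
\imath([k])\ge b(k-d)\log n-o_P(N).
\]
Combine this with \eqref{eq:trivial} and $F_a(\calC_a([k]))\ge F_a([k])$. For $1<a<b$ we obtain
\[
|\calC_a([k])|\ge k-\frac{b}{b-a}\,d-o_P(n).
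\]
Choosing $a$ close to $1$ and applying parts (a) and (c) of Theorem~\ref{thm:main} proves both guarantees on average over the prior. The list size depends only on $b$ and $\delta$.

The sequence of priors was arbitrary, so the Bayes risk tends to zero uniformly over finitely supported priors. The experiment is dominated and the set of decisions is finite. In this case the minimax theorem \cite[Ch.~2]{LC86} states that the minimax risk over $f_*\in\calF$ equals the supremum of these Bayes risks. This gives the uniformity.

\end{document}
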